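\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}
\title{Complementary Graphs of Every Order with Flows Less Than Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Li, X. Li and M. Wang proved that if a simple graph $G$ on at least $32$ vertices and its complement both have minimum degree at least $4$, then one of them has flow index less than $3$. We prove this with no assumption on the order. In fact, one of the two flow indices is at most $17/6$, except that for order $13$ we obtain $26/9$, and one of them is at most $8/3$ once the order is at least $28$. The constant $17/6$ is attained on $11$ vertices, and $8/3$ is attained for every order at least $28$. The proofs combine a recent theorem of Jafari with a direct study of graphs having few vertices of odd degree.
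\\[2mm] \textbf{AMS Subject Classification (2020):} 05C21, 05C40, 05C07
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed unless the graph is called simple. For $r\ge2$, a {\em circular $r$-flow} is an orientation together with a real flow whose values lie in $[1,r-1]$. The {\em flow index} $\phi(G)$ is the least $r$ for which $G$ has such a flow, and is $\infty$ if $G$ has a bridge. A nowhere-zero $k$-flow exists exactly when $\phi(G)\le k$ \cite{GTZ}. The subject is driven by the following problem.

\begin{conjecture}[Tutte's $3$-Flow Conjecture]
If $G$ is $4$-edge-connected, then $\phi(G)\le3$.
\end{conjecture}

Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13} proved $\phi\le3$ for $6$-edge-connected graphs. Li, Thomassen, Wu and Zhang \cite{LTWZ18} proved $\phi<3$ for $8$-edge-connected graphs and conjectured it for $6$-edge-connected graphs. Their conjecture was recently settled by Jafari \cite{Jafari}, who showed that a graph with fractional spanning-tree packing number $\tau>1$ has $\phi\le2\tau/(\tau-1)$.

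A second line of work replaces connectivity by a degree condition on a simple graph $G$ and its complement $G^c$. Hou, Lai, Li and Zhang \cite{HLLZ} showed that one of the two has a nowhere-zero $3$-flow if both have minimum degree at least $4$ and the order is at least $44$. The best previous result under this degree condition is the following.

\begin{theorem}[Li, Li and Wang \cite{LLW}]\label{old}
If $G$ is simple, $\min\{\delta(G),\delta(G^c)\}\ge4$ and $|V(G)|\ge32$, then $\min\{\phi(G),\phi(G^c)\}<3$.
\end{theorem}

Our first result removes the hypothesis on the order from Theorem \ref{old}, and hence also from the $3$-flow theorem of \cite{HLLZ}.

\begin{theorem}\label{main1}
Every simple graph $G$ with $\min\{\delta(G),\delta(G^c)\}\ge4$ satisfies
$\min\{\phi(G),\phi(G^c)\}<3$. More precisely, this minimum is at most $17/6$ if $|V(G)|\ne13$, and at most $26/9$ if $|V(G)|=13$.
\end{theorem}

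For large orders, including all those covered by Theorem \ref{old}, we find the exact bound.

\begin{theorem}\label{main2}
If $G$ is simple, $\min\{\delta(G),\delta(G^c)\}\ge4$ and $|V(G)|\ge28$, then $\min\{\phi(G),\phi(G^c)\}\le8/3$.
\end{theorem}

Neither $17/6$ nor $8/3$ can be lowered, and Theorem \ref{main2} does need some bound on the order.

\begin{theorem}\label{sharp}
Among simple graphs $G$ with $\min\{\delta(G),\delta(G^c)\}\ge4$, there is
\begin{itemize}
\item[(i)] one of order $11$ with $\phi(G)\ge17/6$ and $\phi(G^c)\ge17/6$;
\item[(ii)] for every $n\ge13$, one of order $n$ with $\phi(G)\ge8/3$ and $\phi(G^c)\ge8/3$.
\end{itemize}
\end{theorem}

We do not decide whether $17/6$ also holds for order $13$, nor do we find the least order from which $8/3$ holds.

The plan of contracting a large subgraph, and of looking for a nearly complete bipartite graph in the complement when this fails, comes from \cite{HLLZ,LLW}. We take our contractible subgraphs from Jafari's work. His bound alone is not enough: both graphs may have $\tau\le3$, either because of low-degree attachments as in \cite{LLW}, or because on at most $12$ vertices there are too few edges. In these cases we divide the vertices of odd degree into two classes directly. A related use of vertex partitions, for $3$-flows in small graphs, appears in Li, Luo and Wang \cite{LLuoW}.

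Section 2 collects the tools, and Section 3 proves the three theorems.

\medskip
{\bf Notation.} We write $n=|V(G)|$ and $\bar X=V(G)\setminus X$. The number of edges inside $X$ is $e_G(X)$, and the number between $X$ and $Y$ is $e_G(X,Y)$. Put $d_G(X)=e_G(X,\bar X)$ and $i_G(X)=e_G(X)+d_G(X)$. The sets $X,\bar X$ are the {\em sides} of a cut. A vertex is {\em odd} or {\em even} according to its degree. A {\em bisection} of a set is a partition into two {\em classes} of equal size. Identifying the vertices of $A$ and deleting loops gives $G/A$. In a simple graph,
\begin{equation}\label{simple}
d(X)\ge\sum_{v\in X}d(v)-|X|(|X|-1).
\end{equation}

\section{Preliminaries}

\subsection{Valuations and contractible configurations}

We use a normalized form of Jaeger's balanced valuations \cite{Jaeger}. For a real function $g$ on the edges of an arbitrarily oriented graph, $\partial g(v)$ is the net outflow at $v$.

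\begin{definition}
Let $\rho>1$. A {\bf $\rho$-valuation} of $G$ is a map $b:V(G)\to\mathbb Z$ such that $b(v)\equiv d(v)\pmod2$ for every $v$, and $\rho|b(X)|\le d(X)$ for every $X\subseteq V(G)$, where $b(X)=\sum_{v\in X}b(v)$. A graph with a $\rho$-valuation is {\bf $\rho$-good}. We shorten $\frac{17}5$-good to {\bf good}.
\end{definition}

\begin{lemma}\label{crit}
The following are equivalent: (i) $\phi(G)\le2\rho/(\rho-1)$; (ii) $G$ is $\rho$-good; (iii) some $g:E(G)\to\mathbb R$ has $|g|\le1/(2\rho)$ and $\partial g(v)\equiv d(v)/2\pmod1$ for all $v$.
\end{lemma}
\begin{proof}
By \cite{GTZ}, $\phi(G)\le r$ if and only if some orientation has at least a $1/r$ fraction of each cut in each direction. For $b=d^+-d^-$ this says $|b(X)|\le(1-2/r)d(X)$. By Hakimi's theorem \cite{Hakimi}, every integer map $b$ with $b(v)\equiv d(v)\pmod 2$ and $|b(X)|\le d(X)$ for all $X$ arises from an orientation. So (i) and (ii) are equivalent. The max-flow min-cut theorem, with $b=2\partial g$, shows that (ii) and (iii) are equivalent.
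\end{proof}

The values $\rho=4,\ 17/5,\ 13/4$ correspond to $\phi\le8/3,\ 17/6,\ 26/9$.

A {\em signing} is a map $b$ that is $0$ on the even vertices and takes the values $1$ and $-1$ on the two classes of a bisection of the odd vertices. A set $X$ is {\em safe} for $b$ if $d(X)\ge\frac{17}5|b(X)|$; this holds for $X$ exactly when it holds for $\bar X$. Since $d(X)\equiv b(X)\pmod2$, we have the following.

\begin{observation}\label{parity}
If $|b(X)|\le5$ and $d(X)>3|b(X)|$, then $d(X)\ge3|b(X)|+2$, and so $X$ is safe.
\end{observation}

A graph is {\em $\rho$-strong} if every partition of its vertices into $p$ parts has at least $\rho(p-1)$ edges between the parts. For a graph with at least two vertices this means $\tau\ge\rho$. The next theorem is due to Jafari \cite[Sections 2--4]{Jafari}, who builds on a lemma of Alon, Buci\'c and Davies. This formulation and a second proof are in Naserasr \cite[Sections 3 and 4.1]{Naserasr}.

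\begin{theorem}[Jafari]\label{jafari}
Let $H$ be $\rho$-strong with $\rho>1$, and let $c:V(H)\to\mathbb R$ have an integer sum. Then some $h:E(H)\to\mathbb R$ has $|h|\le1/(2\rho)$ and $\partial h(v)\equiv c(v)\pmod1$ for all $v$.
\end{theorem}

\begin{lemma}\label{contract}
If $G[A]$ is $\rho$-strong and $G/A$ is $\rho$-good, then $G$ is $\rho$-good.
\end{lemma}
\begin{proof}
Take $g$ on $G/A$ as in Lemma \ref{crit}(iii), and view it on the edges of $G$ outside $G[A]$. The numbers $c(v)=d_G(v)/2-\partial g(v)$, $v\in A$, have an integer sum. Extend $g$ to $G[A]$ by Theorem \ref{jafari}.
\end{proof}

Among the partitions $\mathcal P$ of $V(G)$ that minimize the number of edges between parts minus $\rho|\mathcal P|$, fix one with fewest parts, and call it the {\em $\rho$-partition} of $G$. Refining a part and merging parts show that:
\begin{itemize}
\item every part induces a $\rho$-strong graph, so in a simple graph a nontrivial part (one with at least two vertices) has at least $2\rho$ vertices;
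\item any $p\ge2$ parts are joined by fewer than $\rho(p-1)$ edges.
\end{itemize}
In particular, there is a nontrivial part if $|E(G)|\ge\rho(n-1)>0$. If the parts are $A$ and the singletons of $S=\bar A\ne\emptyset$, then $i_G(S)<\rho|S|$, and each vertex of $S$ has fewer than $\rho$ neighbors in $A$.

\begin{lemma}\label{hub}
Let $G$ be simple.
\begin{itemize}
\item[(i)] If the $\rho$-partition of $G$ has two nontrivial parts, then that of $G^c$ has only one part.
\item[(ii)] If $n\ge4\rho$, then the $\rho$-partition of $G$ or of $G^c$ has a part $A$ with $|\bar A|<2\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $A,A'$ be nontrivial parts, and let $q$ parts of the $\rho$-partition of $G^c$ meet $A\cup A'$. Suppose $q\ge2$. The complete bipartite graph on $A,A'$ has edge-connectivity at least $2\rho$, so at least $\rho q$ of its edges join different ones of these $q$ parts. But fewer than $\rho$ of those edges lie in $G$, and fewer than $\rho(q-1)$ lie in $G^c$. Hence $q=1$. Every vertex outside $A\cup A'$ has more than $\rho$ neighbors in $A$ in $G^c$, so it lies in the same part.

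(ii) Suppose not. By (i), each partition has at most one nontrivial part. We may assume $|E(G)|\ge n(n-1)/4\ge\rho(n-1)$, so $G$ has a nontrivial part $A$. Put $S=\bar A$ and $s=|S|$. As $|A|,s\ge2\rho$,
$$|E(G^c)|>|A|s+\tbinom s2-\rho s\ge\rho(|A|+s)+\rho(s-1)-\rho s=\rho(n-1).$$
So $G^c$ has a nontrivial part $B$. Put $T=\bar B$ and $t=|T|\ge2\rho$. The situation is now symmetric, so let $s\le t$. With $c=|S\cap T|$ and $r=|A\cap B|$, the bound $|B|\ge2\rho$ gives $c-r\le s-2\rho$. The number of vertex pairs that meet both $S$ and $T$ is
$$st+cr-\tfrac12c(c+1)\ge st-c(c-r)\ge st-s(s-2\rho)\ge\rho(s+t).$$
It is also at most $i_G(S)+i_{G^c}(T)<\rho(s+t)$, a contradiction.
\end{proof}

\subsection{Graphs with few odd vertices}

\begin{lemma}\label{four}
A graph with at most four odd vertices and no cut of size $1$ or $3$ is $4$-good.
\end{lemma}
\begin{proof}
A set $X$ containing an odd number of odd vertices has $d(X)\ge5$. This settles the case of at most two odd vertices. Let $v_0,\dots,v_3$ be the odd vertices. If no signing is a $4$-valuation, then for $j=1,2,3$ there is $X_j$ with $d(X_j)\le6$ whose odd vertices are $v_0,v_j$. Let $Y_0=X_1\cap X_2\cap X_3$, and let $Y_j$ consist of the vertices of $X_j$ in neither of the other two sets. Comparing contributions edge by edge gives $18\ge\sum_{j=1}^3d(X_j)\ge\sum_{j=0}^3d(Y_j)\ge20$.
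\end{proof}

A cut is {\em small} if it has at most $6$ edges and each side has at least $4$ vertices. A {\em clump} is a set $X$ of five or six vertices, all of degree $5$, with $d(X)\le6$.

\begin{lemma}\label{cuts}
Let $G$ be simple with $\delta(G)\ge4$.
\begin{itemize}
\item[(i)] Both sides of a cut of size at most $3$ have at least five vertices.
\item[(ii)] Suppose $G$ has no small cut. Then $G$ is $4$-edge-connected, and a cut has at least $7$ edges if each side has at least two vertices and contains an odd vertex. Hence, for any signing, all sets with $|b(X)|\le2$ are safe.
\item[(iii)] If $n\ge10$ and $X,\bar X,Y,\bar Y$ all have at least four vertices, then $d_G(X)+d_{G^c}(Y)\ge\min\{16,n+2\}$. So for $n\ge11$, at most one of $G,G^c$ has a small cut.
\item[(iv)] A set of six odd vertices containing no clump has a bisection $(P,N)$ with $d(P),d(N)\ge11$.
\end{itemize}
\end{lemma}
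\begin{proof}
Parts (i) and (ii) follow from (\ref{simple}) and parity.

(iii) Let $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $\bar X\cap\bar Y$ have sizes $i,j,k,l$. The two cuts both separate $il+jk$ pairs. By symmetry let $i$ be the least size. If $i=0$, then $jk\ge16$. If $i=1$, then $j,k\ge3$ and $il+jk=n-2+(j-1)(k-1)\ge n+2$. If $i\ge2$, then $il+jk\ge2n-8\ge n+2$.

(iv) Three odd vertices have $d\le9$ only if they form a triangle and all have degree $5$. Suppose each bisection has such a class. If some vertex has degree at least $7$, the other five form a clump. Otherwise all six have degree $5$, and there are at least four non-edges, as the six do not form a clump. No two non-edges are disjoint, since they could be placed in different classes. So the non-edges form a star, and the five vertices other than its center form a clump.
\end{proof}

\begin{lemma}\label{outside}
Let $G$ be simple with $\delta(G)\ge4$, and let $A\ne\emptyset$ with $|\bar A|\le6$. Then $G/A$ is good, unless $\bar A$ contains a clump or a set $X$ with $d(X)\in\{1,3\}$.
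\end{lemma}
\begin{proof}
Suppose $\bar A$ contains neither. By Lemma \ref{four}, we may assume $G/A$ has six odd vertices. Then $\bar A$ has at most one even vertex, called $z$ if it exists. We choose a signing of $G/A$ such that
\begin{equation}\label{eleven}
d(T)\ge11\ \text{ and }\ d(T+z)\ge11\quad\text{for each class }T\subseteq\bar A,
\end{equation}
ignoring the second inequality if there is no $z$.

If $\bar A$ has six odd vertices, use Lemma \ref{cuts}(iv). If it has five, one suitable triple $T$ is enough. A triple violating (\ref{eleven}) either is a triangle of vertices of degree $5$, or lies in $N(z)$ with $d(z)=4$. Choose an odd $y\in\bar A$, with $y\notin N(z)$ if $d(z)=4$. If all triples of odd vertices of $\bar A$ containing $y$ violate (\ref{eleven}), then the five odd vertices form a clump. So a suitable $T$ exists.

It remains to check the sets $X\subseteq\bar A$. Those with $|b(X)|\in\{1,3\}$ are safe by assumption and by (\ref{eleven}). Let $|b(X)|=2$. If $X$ has two odd vertices, then $d(X)\ge8$ by (\ref{simple}). Otherwise $X$ is $T$ or $T+z$ together with one more odd vertex, and $d(X)\ge11+5-8=8$.
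\end{proof}

{\em Splitting off} two edges $zx,zy$ means replacing them by $xy$ and deleting a loop if one arises. Mader's theorem \cite{Mader} says that at a vertex $z$ of degree at least $4$ in a $2$-edge-connected graph, some pair of edges can be split off without changing the local edge-connectivity between any two other vertices.

Suppose $G$ is $2$-edge-connected and any two vertices of its set $O$ of odd vertices are joined by five edge-disjoint paths. Repeated splitting and suppression of vertices of degree $2$ remove all even vertices and leave a $5$-edge-connected graph $M$ on $O$. Further splitting makes $M$ $5$-regular, if desired. In either case the edges of $M$ correspond to edge-disjoint trails of $G$, so
\begin{equation}\label{split}
d_G(X)\ge d_M(X\cap O)\quad\text{for all }X\subseteq V(G).
\end{equation}

\begin{lemma}\label{six}
Let $G$ be simple, with $\delta(G)\ge4$, no small cut, and exactly six odd vertices. Suppose $G$ is not good.
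\begin{itemize}
\item[(i)] No even vertex has more than three odd neighbors.
\item[(ii)] If $n=11$ and $\Delta(G)\le6$, then all even vertices have degree $4$.
\item[(iii)] If $n=12$ and $\Delta(G)\le7$, then $|E(G)|\le32$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{cuts}(ii), each of the ten bisections of $O$ is induced by a cut with at most $9$ edges. Call such cuts {\em tight}.

Let $d(v)\ne5$ and split off any two edges at $v$. By Lemma \ref{cuts}(ii), the graph remains $2$-edge-connected and the odd vertices remain pairwise $5$-edge-connected. Now remove the even vertices as above to get $M$. It has at least $15$ edges, a bisection cuts $\frac35|E(M)|$ edges on average, and none cuts more than $9$. So $M$ is $5$-regular, every bisection cuts $9$ edges, and every triple spans three edges. Summing over the four triples that contain a pair of multiplicity $\mu$ gives $4\mu+(10-2\mu)=12$. Thus $M=K_6$. Since the first two edges were arbitrary, we conclude:
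\begin{itemize}
\item[(a)] a vertex of degree other than $5$ has at most one edge in any tight cut;
\item[(b)] the odd neighbors of an even vertex are pairwise nonadjacent.
\end{itemize}
Four odd neighbors of an even vertex could be divided equally by a bisection, so (a) gives (i). Similarly, an odd vertex of degree at least $7$ has at most one odd neighbor.

Let $n\in\{11,12\}$. A clump would give a small cut, so by Lemma \ref{cuts}(iv) some tight cut has even vertices on both sides. Fix it. If a side had just one even vertex, that vertex would be adjacent to the three odd vertices there by (a), and (b) would give the cut at least $13$ edges. So each side has between two and four even vertices. By (a), an odd vertex of degree at least $7$ would need five even neighbors on its side. Hence all odd vertices have degree $5$.

Suppose (ii) or (iii) fails. In (ii) some even vertex $y$ has degree $6$; in (iii) all even vertices do. By (a), a vertex of degree $6$ lies on a side with at least three even vertices. Thus the side of $y$ has exactly three, $y$ is adjacent to all five other vertices of its side, and by (i) its sixth neighbor $z$ is even. By (a), $z$ has two odd neighbors $u,u'$ on its own side: either that side has only two even vertices, or it has three and $d(z)=6$.

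Take an odd neighbor $q$ of $y$, and a tight cut with class $\{q,u,u'\}$. By (a), $y$ lies with its other two odd neighbors. Its edge to $q$ is then in the cut, so $z$ lies on the side of $y$. Now $zu$ and $zu'$ are both in the cut, contrary to (a).
\end{proof}

Note that the two classes of a bisection of a regular graph span equally many edges.

\begin{lemma}\label{multi}
Let $M$ be a $5$-regular $5$-edge-connected graph on eight vertices containing no $K_5$. Then $M$ has a bisection whose classes either span at most two edges each, or span three edges each and have no isolated vertex.
\end{lemma}
\begin{proof}
Suppose not. Then every $4$-set spans at least three edges. By the edge-connectivity, a pair spans at most two edges and a triple at most five.

\medskip\noindent{\bf Case A.} $M$ has an independent set $I=\{a,b,c\}$.

The set $R=\bar I$ spans five edges and each $R-x$ spans at least three. So $M[R]$ is $2$-regular, and each $x\in R$ sends three edges to $I$. Either they go to distinct vertices, or $x$ has a double edge to some $f(x)\in I$ and one single edge. The latter holds for each $x$ on a $5$-cycle or triangle of $M[R]$, since otherwise $(I+x,R-x)$ is a required bisection. Nonadjacent $x,x'\in R$ cannot have $f(x)=f(x')$, as $(I-f(x))\cup\{x,x'\}$ would span two edges.

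Let $M[R]$ be the cycle $x_1\cdots x_5$. We may assume $f(x_1)=f(x_2)=a$, $f(x_3)=f(x_4)=b$, $f(x_5)=c$, and that the single edge of $x_5$ goes to $a$. This accounts for all edges at $a$, so the single edges of $x_3,x_4$ go to $c$. Then $\{x_3,x_5,a,b\}$ and its complement form a required bisection.

Let $M[R]$ be a triangle $x_1x_2x_3$ and a double edge $pq$. If $p,q$ are both adjacent to all of $I$, use the class $(I-f(x_1))\cup\{x_1,p\}$. Otherwise we may assume $f(p)=c$, and then $f(x_1)=f(x_2)=a$ and $f(x_3)=b$. Now $q$ has no double edge to $a$ or $b$, and none to $c$ because $\{p,q,c\}$ spans at most five edges. So $q$ is adjacent to all of $I$. This accounts for all edges at $a$, so the single edge of $p$ goes to $b$. The vertex $c$ receives two single edges from the triangle, say one from $x_1$. Use the class $\{x_1,p,a,b\}$.

\medskip\noindent{\bf Case B.} $M$ has no independent set of size three.

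Some $4$-set spans at most three edges. Indeed, if $M$ is simple, its complement is $C_8$ or $2C_4$, and this is clear. If $M$ has a double edge, the other six vertices span $12$ edges and can be divided into three pairs spanning at least three edges in total. Separating each of the four pairs at random leaves at most $15/2$ edges inside the classes on average.

So there is a bisection $(P,N)$ with three edges in each class and an isolated vertex $y\in P$. Then $T=P-y$ is a triangle, and each vertex of $T$ sends three edges to $N$. Call $v\in N$ {\em full} if it is adjacent to all of $T$. Two full vertices are nonadjacent, as $M$ has no $K_5$.

Suppose $v\in N$ has degree $2$ in $M[N]$, let $gh$ be the only edge of $N-v$, and let $t\in T$ be adjacent to $v$. Exchanging $t$ and $v$ gives classes with at most three edges, and hence exactly three. So $tv$ is a single edge, and one new class consists of an isolated vertex and a triangle. Therefore
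\begin{equation}\label{star}
v\text{ is full, or }t\text{ is adjacent to both }g\text{ and }h.
\end{equation}
There are three possibilities for $M[N]$.
\begin{itemize}
\item {\em A double edge $vv'$ and a disjoint edge $gh$.} Each $t\in T$ is adjacent to both $v,v'$ or to both $g,h$, but not to all four. If the former ever occurs, $v,v'$ are full by (\ref{star}). Otherwise $g,h$ are full. Both outcomes are impossible.

\item {\em A path $v_1v_2v_3v_4$.} Since $d(y)=5$, some $t\in T$ is adjacent to $v_2$ or $v_3$. If neither were full, (\ref{star}) would make $t$ adjacent to all of $N$. So we may assume $v_2$ is full, and then $v_3$ is not. Each $t\in T$ is adjacent to $v_1$: by (\ref{star}) if it is adjacent to $v_3$, and because $\{t,v_1,v_3\}$ is not independent otherwise. So $v_1$ is full, a contradiction.

\item {\em A triangle $T'$ and an isolated vertex.} At least $9-5=4$ edges join $T$ to $T'$. By (\ref{star}), each is single and has an end adjacent to the whole opposite triangle. Each triangle has at most one such vertex, as $M$ has no $K_5$, and so exactly one. The other four vertices of $T\cup T'$ span two edges, a contradiction.
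\end{itemize}
\end{proof}

\begin{lemma}\label{eight}
A simple graph $G$ with $\delta(G)\ge4$, no small cut, and exactly eight odd vertices is good.
\end{lemma}
\begin{proof}
Split $G$ to a $5$-regular $5$-edge-connected graph $M$ on $O$. By Lemma \ref{cuts}(ii), it suffices to find a bisection such that $d_G(X)\ge14$ when $X\cap O$ is a class, and $d_G(X)\ge11$ when $X\cap O$ is a triple inside a class. If $M$ has no $K_5$, this follows from Lemma \ref{multi} and (\ref{split}).

Let $S$ span a $K_5$ in $M$, and put $R=O\setminus S$. Each vertex of $S$ has one edge to $R$. The pairs in $R$ have multiplicities $2,2,1$, and so the neighborhoods of the vertices of $R$ divide $S$ into sets of sizes $1,2,2$. Let $\mathcal T$ be the family of triples in $S$ that avoid one of these three sets. Every pair in $S$ lies in a member of $\mathcal T$.

Let $T\in\mathcal T$ avoid the neighborhood of $r\in R$. The class $T+r$ and its complement in $O$ span three edges of $M$ each, and $T$ is the only triple inside either that spans three edges. So we are done unless every $T\in\mathcal T$ has a set $X_T$ with $X_T\cap O=T$ and $d_G(X_T)=9=d_M(T)$. This equality means that the cut of $X_T$ consists of one edge from each of the nine trails with exactly one end in $T$.

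Put $X=\bigcup_{T\in\mathcal T}X_T$. A trail with both ends in $S$ lies inside some $X_T$. Hence every edge leaving $X$ belongs to one of the five trails from $S$ to $R$. Each $X_T$ meets such a trail in a possibly empty initial segment, and therefore so does $X$. Thus $d_G(X)\le5$ and $X\cap O=S$, contrary to Lemma \ref{cuts}(ii).
\end{proof}

\subsection{Special graphs on ten vertices}

A {\em house} is the complement of a path on five vertices. Let $C_5[2]$ be the graph on five independent pairs $V_1,\dots,V_5$ in which cyclically consecutive pairs are completely joined.

\begin{lemma}\label{ten}
Let $F$ be a simple $4$-regular graph on ten vertices, with complement $M$. Then one of the following holds:
\begin{itemize}
\item[(a)] both classes of some bisection induce forests in $M$;
\item[(b)] both classes of some bisection span at most one edge of $F$;
\item[(c)] $F\cong C_5[2]$.
\end{itemize}
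\end{lemma}
\begin{proof}
First suppose the classes of a bisection $(P,N)$ span at most three edges of $M$ each. We may assume $M[P]$ is a triangle $T$ and two isolated vertices, as otherwise we have (a). A vertex of degree $k$ in $M[N]$ has exactly $k$ non-neighbors in $P$, all in $T$. Choose $v\in N$ with $k\ge2$, so that $N-v$ spans at most one edge. Choose $t\in T$ nonadjacent to an end of that edge, or arbitrarily if there is none. Exchanging $t$ and $v$ gives (a).

We may thus assume that every $5$-set spans at most six edges of $F$. From now on, adjacency refers to $F$.

\medskip\noindent{\bf Case A.} Two triangles $abc$ and $abd$ share an edge.

Put $K=\{a,b,c,d\}$. Then $cd$ is not an edge, and each vertex outside $K$ has exactly one neighbor in $K$. So $F-K$ is cubic, and is the prism or $K_{3,3}$. For the prism, let $x\notin K$ be a neighbor of $c$. Both $K+x$ and its complement induce trees in $M$.

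Let $F-K=K_{3,3}$ with sides $X,Y$. Suppose $c$ (or, symmetrically, $d$) has neighbors $x_1\in X$ and $y_1\in Y$. Choose $x\in X-x_1$ and $y\in Y-y_1$ with different neighbors in $K$. Then $\{a,b,d,x,y\}$ and its complement are houses, giving (a). Otherwise we may assume that the neighbors of $a,c$ outside $K$ lie in $X$ and those of $b,d$ lie in $Y$. Then $X\cup\{b,d\}$ spans one edge, giving (b).

\medskip\noindent{\bf Case B.} $F$ has a triangle $I$, and no two triangles share an edge.

The six neighbors of $I$ outside $I$ are distinct. Let $r$ be the remaining vertex, let $N(r)=\{w_1,w_2,w_3,w_4\}$, and let $p,q$ be the other two vertices outside $I$. The edges inside $N(r)$ form a matching, and the ends of such an edge have no common neighbor in $\{p,q\}$. Counting degrees leaves two possibilities, up to labeling, for the edges of $F-I-r$:
$$\{pq,w_1w_2,w_3w_4,pw_1,pw_3,qw_2,qw_4\}\quad\text{or}\quad\{w_1w_2,pw_1,qw_2,pw_3,pw_4,qw_3,qw_4\}.$$
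The graph $F-I-p-w$ is a house for $w\in\{w_1,w_3\}$ in the first case, and for $w\in\{w_3,w_4\}$ in the second. For at least one of the two choices, $p$ and $w$ have different neighbors in $I$. Then $I+p+w$ is a house too, giving (a).

\medskip\noindent{\bf Case C.} $F$ has no triangle.

Take an edge $uv$, put $A=N(u)-v$ and $B=N(v)-u$, and let $p,q$ be the remaining vertices. If $p$ or $q$ has at most one neighbor in $A$ or in $B$, then adding it to $N(u)$ or $N(v)$ gives (b). Otherwise each of $p,q$ has two neighbors in $A$ and two in $B$, and so $e_F(A,B)=5$. The four non-edges between $A$ and $B$ are exactly the pairs between $N(p)\cap A$ and $N(p)\cap B$, and the same holds for $q$. Hence $N(p)=N(q)$, and $F\cong C_5[2]$.
\end{proof}

\section{Proofs of the main results}

Throughout this section, $G$ is simple and $\min\{\delta(G),\delta(G^c)\}\ge4$. We first treat the two exceptions in Lemma \ref{outside}.

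\begin{lemma}\label{bip}
Let $n\ge12$. Suppose $G$ has a set $X$ with $d_G(X)\in\{1,3\}$, or a clump $X$ with $|\bar X|\ge7$. Then $G^c$ is good.
\end{lemma}
\begin{proof}
We work in $G^c$, which has no small cut by Lemma \ref{cuts}. Name the sides $X,\bar X$ as $U,W$ so that $U$ has no more odd vertices than $W$; if the numbers are equal, take $U=X$. Choose a signing $b$ whose negative vertices all lie in $W$.

By Lemma \ref{cuts}(ii) and complementation, we need only check sets $Y$ with $\beta=b(Y)\ge3$. Let $U\cap Y$, $U\setminus Y$, $W\cap Y$, $W\setminus Y$ have sizes $i,k,j,l$. Then $i+j\ge\beta$, and $l\ge\beta$ since $b(\bar Y)=-\beta$. Moreover
$$d_{G^c}(Y)\ge c-d_G(X),\qquad\text{where }c=il+jk.$$
We use Observation \ref{parity} without further mention.

\medskip\noindent{\bf Case A.} $d_G(X)\le3$.

Here $i+k\ge5$ and $j+l\ge5$. If $ijk=0$ or $i\ge5$, then $c\ge5\beta$ and $Y$ is safe. Otherwise
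$$c\ge i\beta+(\beta-i)(5-i)\ge5\beta-6,$$
which makes $Y$ safe if $\beta\ge5$. For $\beta\in\{3,4\}$, write $c=n-2+E$ with $E=(i-1)(l-1)+(j-1)(k-1)$. It suffices to prove $E\ge3\beta-6$. If $i\ge3$, then $E\ge2(\beta-1)$. If $i=1$, then $j\ge\beta-1$ and $k\ge4$. Both are enough. If $i=2$, then $k\ge3$, so $E\ge j+l-2\ge3$, which settles $\beta=3$. If $i=2$ and $\beta=4$, then $j\ge2$ and $l\ge4$, so $E\ge6$ unless $(k,j,l)=(3,2,4)$; this would give $n=11$.

\medskip\noindent{\bf Case B.} $X$ is a clump.

Put $s=|X|$. Then $d_G(X)\le s$, and all vertices of $X$ have degree $n-6$ in $G^c$.

Suppose $U=X$. If its vertices are even, then $j,l\ge\beta$. If they are odd, then $l\ge\beta+k$ and $j\ge\beta-i$. Either way $c\ge s\beta$, so $d_{G^c}(Y)\ge5\beta-5$ and $Y$ is safe.

Suppose $W=X$. Then its vertices are odd, $n\ge13$, and $G^c$ has $6$, $8$ or $10$ odd vertices. With six, one of the at least seven even vertices is adjacent to all of $X$, so $G^c$ is good by Lemma \ref{six}(i). With eight, use Lemma \ref{eight}.

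With ten, $s=6$ and $X$ has exactly one positive vertex. Also $\beta\le5$ and $j\le3$. If $j=0$, then $c\ge6\beta$ and $Y$ is safe. Otherwise $i\ge\beta+j-2$ and
$$d_{G^c}(Y)\ge j|U|+i(6-2j)-6\ge7j+i(6-2j)-6.$$
Since $\beta\le6-j$, this exceeds $3\beta$ unless $(j,i,\beta)=(1,2,3)$. In that case $Y$ consists of three odd vertices, one of degree at least $7$, so $d_{G^c}(Y)\ge11$ by (\ref{simple}).
\end{proof}

\begin{lemma}\label{tenodd}
If $n=11$ and $G$ has ten odd vertices, then $G$ or $G^c$ is good.
\end{lemma}
\begin{proof}
The ten odd vertices form a set $O$ and have degree $5$ in both graphs. We may assume the remaining vertex $z$ has degree $4$ in $G$. We first show:
\begin{quote}
$(*)$ Let $\Gamma\in\{G,G^c\}$. If some complete splitting of $z$ in $\Gamma$ gives a graph in which both classes of a bisection $(P,N)$ of $O$ induce forests, then $\Gamma$ is good.
\end{quote}
It suffices to check sets $X$ with $|X|\le5$ and $k=|X\cap P|>|X\cap N|$. If $X\cap N=\emptyset$, then $d(X)\ge5k-2(k-1)=3k+2$. If $|X\cap N|=1$, adding the vertex of $N$ lowers this bound by at most $3$, so $d(X)\ge3(k-1)+2$. If $|X\cap N|=2$, then $b(X)=1$ and $d(X)\ge5$. This proves $(*)$.

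Put $U=N_G(z)$ and $W=O\setminus U$. If $G^c[U]$ has a perfect matching, call it $\mu$ and put $\Gamma=G$. Otherwise $G[U]$ contains a triangle or a $K_{1,3}$, and counting degrees gives $e_G(W)=7+e_G(U)\ge10$. Also $G[W]$ has no isolated vertex, since $|U|=4$. By Tutte's theorem, a simple graph on six vertices with at least ten edges and no perfect matching is $K_5\cup K_1$. So $G[W]$ has a perfect matching $\mu$, and we put $\Gamma=G^c$.

In both cases $M=\Gamma-z+\mu$ is a simple $5$-regular graph obtained by splitting $z$. Apply Lemma \ref{ten} to its complement $F$. In outcome (a), $\Gamma$ is good by $(*)$. In the other outcomes we show that $\Gamma^c$ is good. Let $Z$ be the neighborhood of $z$ in $\Gamma^c$; it consists of the vertices of $O$ missed by $\mu$. Splitting $z$ according to a pairing $\nu$ of $Z$ gives $F+\mu+\nu$. Here $\mu\cup\nu$ is a perfect matching of $O$, and $\mu$ contains no edge of $F$.

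In outcome (b), choose $\nu$ to avoid the at most two disjoint edges of $F$ inside the classes. This is possible since $|Z|\in\{4,6\}$. Both classes then induce forests.

In outcome (c), write $V_5=\{p,q\}$ and take the classes $V_1\cup V_3\cup\{q\}$ and $V_2\cup V_4\cup\{p\}$. In $F$ they induce paths on the triples $V_1+q$ and $V_4+p$, together with isolated vertices. They remain forests if no edge of $\mu\cup\nu$ lies inside one of these triples. We can arrange this provided $V_1,V_4\notin\mu$ and each triple contains at most half of $Z$.

If $\Gamma=G$, then $|Z|=6$ and $|\mu|=2$. Some two nonconsecutive pairs $V_i$ are not in $\mu$, and we label them $V_1,V_4$. If $\Gamma=G^c$, then $Z=U$ and $F[U]=G[U]$ contains a $K_{1,3}$. Label so that its center is $p$ and its leaves are the two vertices of $V_1$ and one vertex of $V_4$. Both conditions hold in either case, and $(*)$ applies.
\end{proof}

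\noindent{\bf Proof of Theorem \ref{main1}.}
Necessarily $n\ge9$. If $n=9$, then $G$ is $4$-regular and $\phi(G)=2$.

\medskip\noindent{\bf Case A.} $n\ge13$.

Put $\rho=13/4$ if $n=13$, and $\rho=17/5$ otherwise. By Lemma \ref{hub}(ii), we may assume $G[A]$ is $\rho$-strong for some $A$ with $|\bar A|\le6$. If $G/A$ is good, then $G$ is $\rho$-good by Lemma \ref{contract}. Otherwise $G^c$ is good by Lemmas \ref{outside} and \ref{bip}.

\medskip\noindent{\bf Case B.} $n=12$.

All degrees are at most $7$, and each vertex is odd in exactly one of the two graphs. If one graph has at most four odd vertices, we finish by Lemma \ref{four} or Lemma \ref{bip}. So assume each has six.

Suppose $|E(G)|\ge34$. The $\frac{34}{11}$-partition of $G$ has a part with at least seven vertices. As in Case A, either $G^c$ is good or $G$ has a $\frac{34}{11}$-valuation. Such a valuation is a signing, because $\Delta(G)\le7$, and so $G$ is good by Observation \ref{parity}. By symmetry, we may now assume both graphs have $33$ edges. One of them has no small cut, and it is good by Lemma \ref{six}(iii).

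\medskip\noindent{\bf Case C.} $n=11$.

The two graphs have the same set $O$ of odd vertices, all of degree $5$. We may assume $G$ has no small cut. By Lemmas \ref{four}, \ref{eight} and \ref{tenodd}, only $|O|=6$ remains.

Suppose $G$ is not good. By Lemma \ref{six}(i), $e_G(O,\bar O)\le15$, so $e_G(O)\ge8$ and $e_{G^c}(O)\le7$. By Lemma \ref{six}(ii), every even vertex has degree $6$ in $G^c$. If $G^c$ has no small cut, the same lemma shows that $G^c$ is good.

So let $G^c$ have a small cut. Since $\delta(G^c)\ge5$, the smaller side of any small cut is a $K_5$ with at least four odd vertices. Thus $G^c[O]$ consists of a $K_4$ and at most one further edge, and the odd vertices of any such $K_5$ are exactly those of this $K_4$. Choose a bisection of $O$ that divides the $K_4$ equally and separates the ends of the further edge. Each class spans one edge, and every small cut has $b=0$.

Let $|X|\le5$. By (\ref{simple}) and the last remark, $X$ is safe if $|b(X)|\le2$. If $|b(X)|=3$, then $X$ is a class with at most two even vertices added, and $d_{G^c}(X)\ge11$. Hence $G^c$ is good.

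\medskip\noindent{\bf Case D.} $n=10$.

All degrees are $4$ or $5$, and we may assume $G$ has at most four odd vertices. By Lemma \ref{four}, we may assume $d_G(S)\in\{1,3\}$ for some $S$. Then $|S|=5$, and $G^c$ has no small cut by Lemma \ref{cuts}(iii). If $G$ has two odd vertices, then $G^c$ is good by Lemma \ref{eight}.

Otherwise we may assume $S$ contains three odd vertices of $G$ and $\bar S$ contains one, say $y$. Then $G[S]=K_5$, and just its three odd vertices have a neighbor in $\bar S$, one each. The vertex $y$ has a neighbor $z\in S$. In $G^c$, the even vertex $z$ is adjacent to the four odd vertices of $\bar S-y$. So $G^c$ is good by Lemma \ref{six}(i).

\medskip
Lemma \ref{crit} now gives the stated bounds. $\blacksquare$

\bigskip
For Theorem \ref{main2} we need an analogue of Lemma \ref{outside} with $\rho=4$.

\begin{lemma}\label{five}
Let $A\ne\emptyset$ and $S=\bar A$, and suppose $G/A$ is not $4$-good. Then $|S|\ge5$. If $|S|=5$, then $d_G(S)\le9$ and $i_G(S)\le17$.
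\end{lemma}
\begin{proof}
Lemmas \ref{four} and \ref{cuts}(i) give $|S|\ge5$. Let $|S|=5$. If $d(S)\le3$, both bounds hold. Otherwise Lemma \ref{four} shows that all vertices of $S$ are odd. A triple $T\subset S$ with $d(T)\ge13$ would be a class of a signing that is a $4$-valuation of $G/A$: sets $X\subseteq S$ with $|b(X)|=1,2,3$ would have $d(X)\ge5,8,13$. So all triples have $d(T)\le11$.

If all five degrees are $5$, the non-edges in $S$ form a matching. Then $e(S)\ge8$, and both bounds follow. Otherwise $G[S]=K_5$ with degrees $5,5,5,5,7$, so $d(S)=7$ and $i(S)=17$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
Suppose neither graph is $4$-good. By Lemma \ref{hub}(ii), we may assume the $4$-partition of $G$ consists of a part $A$ and $s\le7$ singletons, forming $S=\bar A$. By Lemma \ref{contract}, $G/A$ is not $4$-good. Hence $s\in\{5,6,7\}$, with $i_G(S)\le17,23,27$ respectively. Each vertex of $S$ has at most three neighbors in $A$, so $d_G(S)\le3s$. As $n\ge28$, in all three cases
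$$|E(G^c)|\ge s(n-s)+\tbinom s2-i_G(S)\ge4(n-1).$$
By Lemma \ref{hub}(i), the $4$-partition of $G^c$ therefore has exactly one nontrivial part $B$. Put $T=\bar B$ and $t=|T|$. Then $|B|\ge8$, the graph $G^c/B$ is not $4$-good, $t\ge5$, and $i_{G^c}(T)<4t$.

We claim $S\cap T=\emptyset$. Otherwise put $c=|S\cap T|$ and $t'=|T\cap A|$. In $G^c$, a vertex of $S\cap T$ has at least $|A|-3$ neighbors in $A$, and at most three of them lie in $B$. So $t'\ge|A|-6\ge22-s$. Count the pairs between $S$ and $T\cap A$, and those between $S\cap T$ and $B$. Each meets both $S$ and $T$, so
$$st'+8c<i_G(S)+4(t'+c).$$
Thus $(s-4)(22-s)<i_G(S)$, which is false for $s=5,6,7$. This proves the claim.

Now $S\subseteq B$, so in $G$ every vertex of $T$ has at least $s-3$ neighbors in $S$. Therefore
$$t(s-3)\le d_G(S)\le3s.$$
If $s=5$, this contradicts $d_G(S)\le9$. If $t=5$, Lemma \ref{five} applied to $G^c$ gives $5s\le d_G(S)+d_{G^c}(T)\le3s+9$, which is also impossible. Hence $s=t=6$ and $d_G(S)=18$.

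It follows that $e_G(S)\le5$, so some $v\in S$ has degree $4$, with three neighbors in $A$ and one in $S$. Since $d_G(S-v)\ge15$, Lemma \ref{five} shows that $G/(A+v)$ has a $4$-valuation. Extend it to $G/A$ by $b(v)=0$. This is again a $4$-valuation, because $d(X)\ge d(X-v)$ for all $X\subseteq S$. This contradiction completes the proof. $\blacksquare$

\bigskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
(i) Let $R=K_3\,\square\,K_3$. This graph is $4$-regular and self-complementary, and its edges decompose into six triangles. So every cut of $R$ or $R^c$ has at most $12$ edges. Form $G$ by adding nonadjacent vertices $y,z$, joining $y$ to any five vertices of $R$ and $z$ to the other four.

In both $G$ and $G^c$, the vertex $z$ has degree $4$ or $6$, all other vertices have degree $5$, and each vertex of $R$ is adjacent to exactly one of $y,z$. For $\rho>17/5$, a $\rho$-valuation of either graph must be a signing. Its class $N$ not containing $y$ has $|b(N)|=5$ and $d(N)\le12+5<5\rho$, a contradiction. So both flow indices are at least $17/6$.

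(ii) Take disjoint sets $A_1,A_2,A_3,A_4$ of sizes $3,3,n-9,3$. Let $G$ consist of a triangle on $A_1$ and all edges between $A_i$ and $A_{i+1}$ for $i=1,2,3$. Both $G$ and $G^c$ have minimum degree at least $4$. The set $A_1$ in $G$, and the set $A_2$ in $G^c$, is a triangle of vertices of degree $5$.

For $\rho>4$, a $\rho$-valuation takes values $\pm1$ on such a triangle, so two of its vertices get the same value. They form a set $X$ with $|b(X)|=2$ and $d(X)=8<2\rho$, a contradiction. So both flow indices are at least $8/3$. $\blacksquare$

\end{document}
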